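\documentclass[pra,amsmath,amsfonts,amssymb,notitlepage]{revtex4-1}

\begin{document}
\title{Stationary waves on nonlinear quantum graphs:\\
Convergence and resummation of canonical perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of validity of canonical perturbation theory for the stationary nonlinear Schr\"odinger equation (NLSE) on the edges of a metric graph. For every power of the nonlinearity and all values of the actions, the nonlinear wave numbers and the shape of the wave are holomorphic in the coupling $g$ in the plane cut along $[g_c,\infty)$. Here $g_c$ is the coupling at which the wave turns into a dark soliton. The radius of convergence is exactly $g_c$. A conformal change of the expansion parameter gives geometric convergence for all $g<g_c$, including arbitrarily strong attraction. The error of the resulting transfer operator is uniform in the actions and linear in the edge length. A number of orders that is logarithmic in the length therefore suffices, even if the nonlinearity is not weak.
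\end{abstract}

\maketitle

\section{Introduction}

A quantum graph is a network of one-dimensional wires that carry a wave and are joined by matching conditions \cite{Kottos,Berkolaiko}. With a nonlinear term in the wave equation it describes condensates in branched traps or networks of Kerr fibres, and it can be multistable \cite{GSD}. The literature on stationary states is reviewed in \cite{KNP}. Much of it, including recent work \cite{DGS,CDGJT}, concerns existence, multiplicity and a priori bounds.

A quantitative method for short wavelengths was proposed by Gnutzmann and Waltner \cite{GW1}. They reduced the problem on a graph to finitely many equations by means of a nonlinear transfer operator, and expanded this operator in the coupling $g$ at fixed action variables. They worked out the first order for the cubic NLSE, and added the second order of the wave number of real waves in \cite{GW2}. The expansion is formal and is restricted to locally weak nonlinearity, $|g||\phi|^{2\nu}\ll k^2$. Its convergence was not addressed. The question matters because errors in the wave numbers accumulate along an edge, so that more and more orders are needed as the wavelength decreases.

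The closest rigorous results concern anharmonic oscillators. The perturbation series for the levels of the quantum quartic oscillator diverge \cite{BW}, but they are Stieltjes series \cite{LMSW,Simon}. Loeffel and Martin \cite{LM} proved the required analyticity by following the complex nodes of the eigenfunctions (see also \cite{GM}). Turchetti \cite{Turchetti} carried the Stieltjes property of the energy over to the classical limit of one-dimensional oscillators. Classical energy series, including their connection with the separatrix, were studied further in \cite{AGS,MV}. For analytic integrable systems the normalizing transformation is known to converge in some neighbourhood of a nondegenerate equilibrium \cite{Vey}. To our knowledge none of these results gives the domain of convergence for the wave itself, which is what a transfer operator requires.

We have two aims. The first is to find this domain for every real $\nu>0$ and every current. We borrow the node counting of Loeffel and Martin and the classical limit of Turchetti. The additional step is to pass to the limit in the \emph{nodes}. This confines the complex turning points to a narrow sector, and we show that the sector controls the wave numbers and the whole wave. The radius of convergence turns out to be the coupling $g_c$ at which the wave becomes a dark soliton. For real waves this means that the condition $g|\phi|^{2\nu}\ll k^2$ is replaced by $g|\phi|^{2\nu}<k^2$ in the repulsive case. The second aim is a resummed transfer operator that converges for all $g<g_c$, with the uniform error bound \eqref{eq:main}. On an attractive graph it applies to every stationary state with positive chemical potential.

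Section~\ref{sec:graphs} fixes the setting and gives a convenient exact form of the local solutions. Section~\ref{sec:pert} treats the perturbation series to all orders. Section~\ref{sec:transfer} contains the error bounds and their consequences for graphs. The sector estimate is proved in Appendix~\ref{app:nodes}, and Appendix~\ref{app:cubic} gives further results for the cubic NLSE.

\section{Nonlinear Quantum Graphs}
\label{sec:graphs}

\subsection{General Setting}

We take a finite connected metric graph with $B\ge1$ bonds of lengths $\ell_e$ and possibly some leads. On each bond
\begin{equation}
-\phi_e''+g_e|\phi_e|^{2\nu}\phi_e=k^2\phi_e ,
\label{eq:NLSE}
\end{equation}
with $k>0$, $\nu>0$ and real $g_e$. At a vertex the wave function is continuous, and the sum of its outward derivatives equals a real constant $\lambda_v$ times its value. The leads are linear and carry waves $a_le^{-ikx}+b_le^{ikx}$ with given incoming amplitudes $a_l$.

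Until Section~\ref{sec:states} we consider one bond and drop its index. We set $k=1$ by using $kx$ as the coordinate. To restore $k$, one replaces $g$, the energy $H$, the actions and the wave numbers by $g/k^2$, $H/k^2$, $I/k$ and $\kappa/k$.

\subsection{Trapped Solutions and the Critical Coupling}

As in \cite{GW1}, we regard $x$ as the time of a particle in a central potential. The current and the energy,
\begin{equation}
p=\mathrm{Im}\,\phi^*\phi',\qquad
H=\frac{|\phi'|^2+|\phi|^2}{2}-\frac{g|\phi|^{2\nu+2}}{2\nu+2},
\end{equation}
are conserved. The intensity $\rho=|\phi|^2$ obeys
\begin{equation}
\rho'^2=4P(\rho),\qquad P(\rho)=\rho\,[2H-U(\rho)],\qquad
U(\rho)=\frac{p^2}{\rho}+\rho-\frac{g\rho^{\nu+1}}{\nu+1}.
\label{eq:P}
\end{equation}
For $g\le0$ the potential $U$ is a single well. For $g>0$ there is a well as long as
\begin{equation}
\rho^2(1-g\rho^\nu)=p^2
\label{eq:crit}
\end{equation}
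has two distinct non-negative roots. The larger root $\rho_b$ is the top of a barrier, and $g\rho_b^\nu\le1$.

We call a solution \emph{trapped} if it lies in the well and, for $g>0$, its energy is below the barrier. Its intensity oscillates between turning points $\rho_-\le\rho_+$, where $\rho_-=0$ if and only if $p=0$. Its actions are
\begin{equation}
I_\eta=p,\qquad I_r=\frac1{2\pi}\int_{\rho_-}^{\rho_+}\frac{\sqrt{P(\rho)}}{\rho}\,d\rho ,
\label{eq:action}
\end{equation}
and its wave numbers are $\kappa_r=\partial H/\partial I_r$ and $\kappa_\eta=\partial H/\partial I_\eta$.

Let $I_{\rm sep}(g,p)$ be the value of $I_r$ at $2H=U(\rho_b)$. Since $\partial_g[U(\rho_b)-U(\rho)]<0$ for $\rho<\rho_b$, it decreases strictly with $g$. It falls from infinity at $g\to0$ to zero at the coupling where the well disappears (at $g\to\infty$ if $p=0$). For any actions $(I_r,p)\ne(0,0)$ the equation
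\begin{equation}
I_{\rm sep}(g_c,p)=I_r
\end{equation}
thus defines a \emph{critical coupling} $0<g_c<\infty$. It is continuous and homogeneous of degree $-\nu$ in the actions.

Because $I_r$ increases strictly with $H$, a trapped solution with given actions exists exactly for $g<g_c$. It is unique up to a translation and a phase. At $g=g_c$ it becomes a dark soliton or, if $I_r=0$, the plane wave of critical current. For $p=0$ this happens when $g\max|\phi|^{2\nu}=k^2$. From now on the actions are fixed, all quantities are functions of $g$, and we write
\begin{equation}
q=g/g_c .
\end{equation}

\subsection{The Local Solution as a Precessing Ellipse}

We factor out the turning points,
\begin{equation}
P(\rho)=(\rho_+-\rho)(\rho-\rho_-)\,Q(\rho).
\end{equation}
Then $-Q$ is the divided difference of $P$ at $\rho_+,\rho_-,\rho$. The Hermite--Genocchi formula \cite{deBoor} states that a divided difference of order $j$ is $1/j!$ times the mean of the $j$-th derivative over all convex combinations of the nodes. With $z=t_1\rho_++t_2\rho_-+t_3\rho$ and $t_i\ge0$ it gives
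\begin{equation}
Q(\rho)=1-\frac{(\nu+2)g}{2}\,[z^\nu]_2,\qquad
\frac{Q(0)-Q(\rho)}{\rho}=\frac{\nu(\nu+2)g}{6}\,[z^{\nu-1}]_3 .
\label{eq:Q}
\end{equation}
Here $[\cdot]_2$ is the uniform mean over $t_1+t_2+t_3=1$ and $[\cdot]_3$ the uniform mean over $t_1+t_2+t_3\le1$. For real $g<g_c$ we have $Q>0$ on $[0,\rho_+]$. This is clear for $g\le0$. For $g>0$ the function $Q$ decreases, and $Q(\rho_+)>0$ because the solution is trapped.

Put $r_+=\sqrt{\rho_+}$ and $r_-=s\sqrt{\rho_-}$ with $s=\mathrm{sgn}\,p$. From $P(0)=-p^2$ we get $p=r_+r_-\sqrt{Q(0)}$. We introduce an eccentric anomaly $\chi$ through
\begin{equation}
X(\chi)=r_+\cos\chi+ir_-\sin\chi,\qquad \rho(\chi)=\rho_+\cos^2\chi+\rho_-\sin^2\chi ,
\end{equation}
and define two functions of $\chi$,
\begin{equation}
w=\sqrt{Q(\rho)},\qquad
v=r_+r_-\frac{\sqrt{Q(0)}-w}{\rho}
=\frac{\nu(\nu+2)g}{6}\,\frac{r_+r_-\,[z^{\nu-1}]_3}{\sqrt{Q(0)}+w}.
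\label{eq:wv}
\end{equation}
The trapped solution is $\phi=e^{i\Psi}X(\chi)$ with $\chi'=w$ and $\Psi'=v$. Indeed, its intensity satisfies \eqref{eq:P}, and its current is $\rho v+r_+r_-w=p$.

Let a bar denote the mean over $0\le\chi\le\pi$, and set
\begin{equation}
\frac1\omega=\overline{1/w},\qquad \Omega=\omega\,\overline{v/w},\qquad
u(\chi)=\int_0^\chi\Big(\frac\omega w-1\Big)d\chi,\qquad
\psi(\chi)=\int_0^\chi\frac{v-\Omega}{w}\,d\chi .
\label{eq:omega}
\end{equation}
Both $u$ and $\psi$ have period $\pi$. The solution and its derivative now read
\begin{subequations}
\label{eq:kepler}
\begin{align}
(\phi,\phi')&=e^{i\varpi}\,Y(\chi),& Y&=e^{i\psi}\,\big(X,\;ivX+w\,\partial_\chi X\big),\\
\chi+u(\chi)&=\theta,& \theta&=\theta_0+\omega x,\qquad \varpi=\varpi_0+\Omega x .
\end{align}
\end{subequations}
The first equation in the second line is an analogue of Kepler's equation. The angle variables of \cite{GW1}, with their origin placed at a maximum of the intensity, are $\alpha_r=2\theta$ and $\alpha_\eta=\varpi+s\theta$. Hence
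\begin{equation}
\kappa_r=2\omega,\qquad \kappa_\eta=\Omega+s\omega ,
\end{equation}
where for $p=0$ the one-sided derivatives are $\kappa_\eta=\pm\omega$. Evaluated at $x=0$ and $x=\ell$, Eq.~\eqref{eq:kepler} is the exact transfer operator. It remains regular for plane waves ($I_r=0$) and for real waves ($p=0$).

Finally, $H$ and $\rho_\pm$ are real analytic in $g$ on $(-\infty,g_c)$. For $I_r=0$ the point $\rho_+=\rho_-$ is a simple root of \eqref{eq:crit}. For $I_r>0$ the turning points are simple roots of $P$ (or $\rho_-\equiv0$), and
\begin{equation}
I_r=\frac{(\rho_+-\rho_-)^2}{\pi}\int_0^{\pi/2}\frac{w\sin^2\chi\cos^2\chi}{\rho}\,d\chi
\end{equation}
is analytic in $(H,g)$. For $p=0$ this uses that $Q(\rho(\chi))$ is $1$ minus $g\rho_+^\nu$ times a bounded function of $\chi$. As $\partial I_r/\partial H=1/\kappa_r>0$, the implicit function theorem applies.

\section{Canonical Perturbation Theory to All Orders}
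\label{sec:pert}

Canonical perturbation theory computes the Taylor series in $g$ of the above quantities at fixed actions. We first record how the coefficients are obtained and then determine where the series converge.

\subsection{The expansion coefficients}

Let $J=2I_r+|p|$. For $I_r>0$ and $p\neq0$, write \eqref{eq:action} as a contour integral around the unperturbed turning points. Under the integral the nonlinearity shifts $H$ by $g\rho^{\nu+1}/(2\nu+2)$. Taylor's formula then gives $J=H+G(H)$ with
\begin{equation}
G(H)=\sum_{j\ge1}\frac1{j!}\Big(\frac{g}{2\nu+2}\Big)^j\partial_H^{\,j-1}M_{j(\nu+1)}(H),\qquad
M_a(H)=\frac1\pi\int_0^\pi\Big(H+\sqrt{H^2-p^2}\,\cos t\Big)^a dt .
\end{equation}
The function $M_a$ is the mean of $\rho^a$ along the linear solution. It equals $|p|^a$ times the Legendre function of degree $a$ at $H/|p|$. Lagrange inversion yields
\begin{equation}
H=J+\sum_{j\ge1}\frac{(-1)^j}{j!}\,\partial_J^{\,j-1}\,G(J)^j ,
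\end{equation}
and the turning points follow order by order from $U(\rho_\pm)=2H$. The cases $I_r=0$ and $p=0$ are obtained as limits. For $\nu=1$,
\begin{equation}
H=J-\frac g8(3J^2-p^2)-\frac{g^2}{64}(17J^3-9Jp^2)-\frac{g^3}{1024}(375J^4-258J^2p^2+11p^4)+\dots
\end{equation}
This reproduces the first order of \cite{GW1} and, at $p=0$, the second-order wave number of \cite{GW2}.

\subsection{Continuation to complex coupling}
\label{sec:continuation}

Our analysis rests on the following estimate, which is proved in Appendix~\ref{app:nodes}.

\emph{The functions $H$ and $\rho_\pm$ extend holomorphically to the cut plane $\mathcal C=\mathbb C\setminus[g_c,\infty)$. They have no zeros there, except that $\rho_-\equiv0$ if $p=0$. For $-g=|g|e^{i\vartheta}$ with $0<\vartheta<\pi$,}
\begin{equation}
0\le\arg H\le\frac{\vartheta}{\nu+2},\qquad -\frac{\vartheta}{\nu+2}\le\arg\rho_\pm\le0 .
\label{eq:sector}
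\end{equation}
The other half plane follows by complex conjugation.

Let $\chi$ be real. Each $z$ in \eqref{eq:Q} is then a non-negative combination of $\rho_+$ and $\rho_-$, so it lies in the same sector as $\rho_\pm$. Therefore
\begin{equation}
\frac{2\vartheta}{\nu+2}\le\arg(-gz^\nu)\le\vartheta .
\end{equation}
The sector $0\le\arg\le\vartheta$ is a convex cone of opening less than $\pi$. It follows that $Q(\rho(\chi))$ and $Q(0)$ are holomorphic and nonzero in $\mathcal C$, with arguments in $[0,\vartheta]$. Taking the square root and the mean in \eqref{eq:omega}, we find that $w$ and $\omega$ are holomorphic and nonzero as well, with
\begin{equation}
0\le\arg w\le\vartheta/2,\qquad 0\le\arg\omega\le\vartheta/2 .
\label{eq:argomega}
\end{equation}

We denote by $\mathcal S$ the class of functions that are holomorphic in $\mathcal C$, are positive on $(-\infty,g_c)$, and have a non-negative imaginary part in the upper half plane. These are Stieltjes functions. We have shown that
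\begin{equation}
\rho_\pm,\quad z,\quad 1/H,\quad 1/Q,\quad 1/\omega,\quad 1/\omega^2\ \in\ \mathcal S ,
\label{eq:S}
\end{equation}
apart from those among $\rho_-$ and $z$ that vanish identically.

\subsection{The radius of convergence}

Suppose that $F$ is holomorphic in $\mathcal C$, real on $(-\infty,g_c)$, and has a non-negative imaginary part in the upper half plane. Nevanlinna's representation \cite{Donoghue} then takes the form
\begin{equation}
F(g)=F(0)+q\int_{[0,1]}\frac{d\sigma(t)}{1-tq}
\label{eq:nevanlinna}
\end{equation}
with a finite positive measure $\sigma$. By \eqref{eq:S} this applies to $\rho_\pm$, $-H$, $-\omega$ and $-\omega^2$. In each of these series all corrections have the same sign. In particular
\begin{equation}
\kappa_r=2k\Big(1-\sum_{j\ge1}b_jq^j\Big),\qquad b_j=\int_{[0,1]}t^{j-1}d\sigma(t)\ge0 .
\label{eq:bj}
\end{equation}

Now let $g\uparrow g_c$. The turning points increase by \eqref{eq:nevanlinna} and remain bounded because $g\rho_+^\nu<1$. Thus $\rho_+$ has a limit $\rho_c$. The limiting orbit has action $I_{\rm sep}(g_c,p)$, so $\rho_c$ is the top of the barrier and $Q(\rho_c)=0$. In the limit we have $Q(\rho(\chi))=O(\chi^2)$ near $\chi=0$, and Fatou's lemma gives $\omega\to0$. Hence $\sum_jb_j=1$. If $\kappa_r^{[n]}$ denotes the partial sum of order $n$, we obtain the explicit bound
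\begin{equation}
\big|\kappa_r-\kappa_r^{[n]}\big|\le2k\,|q|^{n+1}\qquad(|q|<1),
\label{eq:explicit}
\end{equation}
valid for all $\nu$ and all actions.

The same reasoning applied to $\omega^2$ gives $\omega^2\ge1-q$ for $0\le q<1$. A function that tends to zero no faster than $\sqrt{1-q}$ cannot be holomorphic at $q=1$. So $\kappa_r$ is singular at $g_c$.

For the energy and the second wave number we use the standard relations
\begin{equation}
\partial_gH=-\frac{\langle\rho^{\nu+1}\rangle}{2\nu+2},\qquad
\kappa_\eta=p\,\langle1/\rho\rangle\quad(p\ne0),
\end{equation}
where $\langle h\rangle=\omega\,\overline{h/w}$ is the mean over $x$. Let $h$ be either of the increasing functions $\rho^{\nu+1}$ and $-1/\rho$.

First let $I_r>0$, so that $\rho_+-\rho_-$ has a positive limit. Since $Q$ is strictly decreasing in $\rho$, the function $w$ stays away from zero except near $\chi=0$ modulo $\pi$. Together with $\omega\to0$ this shows that $\langle h\rangle\to h(\rho_c)$. On the other hand $w\le1$ for $g\ge0$, and so near $g_c$
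\begin{equation}
h(\rho_c)-\langle h\rangle\ \ge\ \omega\,\overline{h(\rho_+)-h(\rho)}\ \ge\ c\sqrt{1-q}
\end{equation}
with some $c>0$. For $I_r=0$ the same behaviour follows from the merging of the two roots of \eqref{eq:crit}, which gives $\rho_c-\rho_+\propto\sqrt{1-q}$. Thus $\partial_gH$ and $\kappa_\eta$ are not Lipschitz at $g_c$. For $p=0$ we use $\kappa_\eta=\pm\omega$ instead. Finally $\rho_+$ is singular because $2H=U(\rho_+)$.

The holomorphy of $\kappa_\eta$ in $\mathcal C$ is shown in the next subsection. We conclude that \emph{the series for $H$, $\kappa_r$, $\kappa_\eta$ and the maximal intensity $\rho_+$ all have radius of convergence exactly $g_c$.}

In particular they diverge for attractive couplings $g<-g_c$, although nothing happens to the solution there. By Markov's theorem \cite{Baker}, the diagonal Pad\'e approximants of a function of the form \eqref{eq:nevanlinna} converge throughout $\mathcal C$. They therefore sum the series for $H$, $\kappa_r$ and $\rho_\pm$ at every attractive coupling.

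\subsection{The wave function}
\label{sec:wave}

By \eqref{eq:argomega} and the same bound for $\sqrt{Q(0)}$, the two terms in the last denominator of \eqref{eq:wv} lie in one quadrant and cannot cancel. For $\nu<1$ the mean $[z^{\nu-1}]_3$ converges locally uniformly in $g$, because $|z|\ge ct_1$ by \eqref{eq:bound} below. Hence $v$, and with it $\Omega$ and $\psi$, are holomorphic in $\mathcal C$. We arrive at the following statements.
\begin{itemize}
\item[i.] For every $\nu>0$, all ingredients
\begin{equation}
r_\pm,\quad\omega,\quad\Omega,\quad w(\chi),\quad v(\chi),\quad u(\chi),\quad\psi(\chi)
\label{eq:list}
\end{equation}
of the transfer operator \eqref{eq:kepler} are holomorphic in $\mathcal C$ for real $\chi$. Their series converge for $|g|<g_c$, uniformly in $\chi$. No larger disc is possible.
\item[ii.] For every $\nu>0$, each amplitude in the harmonic expansion $\phi=e^{i\varpi}\sum_jc_je^{ij\theta}$ is holomorphic in $\mathcal C$. As in Bessel's solution of Kepler's equation, one takes $\chi$ as the variable of integration,
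\begin{equation}
c_j=\frac1{2\pi}\int_0^{2\pi}X\,e^{i\psi-ij(\chi+u)}\,\frac\omega w\,d\chi ,
\end{equation}
and applies i.
\item[iii.] For the cubic NLSE the wave function at fixed angles $\alpha_r,\alpha_\eta$ is itself holomorphic in $\mathcal C$. Its series converges uniformly in the angles for $|g|<g_c$, and it diverges at $\alpha_r=0$ for $|g|>g_c$. This is shown in Appendix~\ref{app:cubic}.
\end{itemize}

\section{The Transfer Operator and Stationary States}
\label{sec:transfer}

\subsection{Resummation and error bounds}

As is common in the resummation of perturbation series \cite{LZ}, we map $\mathcal C$ conformally onto the unit disc,
\begin{equation}
\zeta=\frac{1-\sqrt{1-q}}{1+\sqrt{1-q}},\qquad q=\frac{4\zeta}{(1+\zeta)^2}.
\end{equation}
The physical range $g<g_c$ becomes $-1<\zeta<1$. The first $n$ orders in $\zeta$ are determined by the first $n$ orders in $g$.

We define the approximation $(\phi^{[n]},\phi'^{[n]})$ by \eqref{eq:kepler}, with each function in \eqref{eq:list} replaced by its Taylor polynomial of degree $n$ in $\zeta$. The initial angles $\theta_0,\varpi_0$ are kept. For $\chi$ we take any real solution $\chi_n$ of the truncated Kepler equation. One exists because $u^{[n]}$ is continuous and periodic.

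Fix $0<R_0<R<1$. In what follows $C$ denotes constants that depend only on $\nu$, $R_0$ and $R$. If $F\in\mathcal S$, then $\log[F/F(0)]$ maps the disc into the strip $|\mathrm{Im}|<\pi$. Schwarz's lemma gives
\begin{equation}
\Lambda^{-2}\le\frac{|F(g)|}{F(0)}\le\Lambda^2,\qquad\Lambda=\frac{1+|\zeta|}{1-|\zeta|}.
\label{eq:bound}
\end{equation}
Let $r_0^2=\rho_+(0)=J+\sqrt{J^2-p^2}$ be the maximal intensity of the linear wave with the same actions. For $0<g<g_c$ we have $gr_0^{2\nu}\le g\rho_+^\nu<1$. Therefore $g_cr_0^{2\nu}\le1$, and $|g|r_0^{2\nu}\le C$ on $|\zeta|\le R$.

On this disc, \eqref{eq:S} and \eqref{eq:bound} bound $r_\pm/r_0$, $Q^{\pm1}$ and $\omega^{\pm1}$ by $C$. At $g=0$ we have $t_1r_0^2\le z\le r_0^2$, so
\begin{equation}
|z|^{\nu-1}\le Cr_0^{2\nu-2}\max(1,t_1^{\nu-1}).
\end{equation}
The right-hand side is integrable, and \eqref{eq:wv} gives $|v|\le C$. The same then holds for $\Omega$, $u$, $\partial_\chi u$ and $\psi$. By Cauchy's estimate the truncation error of each of these functions, and of $r_\pm/r_0$, $w$ and $\omega$, is at most
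\begin{equation}
C\delta_n,\qquad\delta_n=(|\zeta|/R)^{n+1},\qquad\text{for }|\zeta|\le R_0 .
\end{equation}

Now let $\zeta$ be real, so that all truncated phases are real. Then $|Y^{[n]}-Y|\le Cr_0\delta_n$ for all $\chi$, and the errors in $\theta$ and $\varpi$ are at most $C|x|\delta_n$. Since $1+\partial_\chi u=\omega/w\ge1/C$, the two Kepler equations give $|\chi_n-\chi|\le C(1+|x|)\delta_n$. By the NLSE,
\begin{equation}
\partial_\chi Y=\frac{e^{-i\varpi}}{w}\Big[\big(\phi',\,(g\rho^\nu-1)\phi\big)-i\Omega\,(\phi,\phi')\Big],
\end{equation}
which is bounded by $Cr_0$. We add the three contributions and restore $k$:
\begin{equation}
\big|\phi(x)-\phi^{[n]}(x)\big|+\frac1k\big|\phi'(x)-\phi'^{[n]}(x)\big|
\le C\,r_0\,(1+k|x|)\Big(\frac{|\zeta|}{R}\Big)^{n+1}.
\label{eq:main}
\end{equation}
\emph{This holds for every order $n$, every $x$ and every trapped solution with $|\zeta|\le R_0$. The constant is independent of $k$, $g$, the actions and the angles.} Every trapped solution is covered by a suitable $R_0<1$.

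Schwarz's lemma also gives $|\zeta|\le|q|$ for $|q|<1$. The same proof therefore applies to the series in $g$ without resummation. It yields \eqref{eq:main} with $q$ in place of $\zeta$ whenever $|q|\le R_0$.

\subsection{Stationary states on a graph}
\label{sec:states}

Collect the initial data $(\phi_e(0),\phi_e'(0)/k)$ of all bonds in a vector $y\in\mathbb C^{2B}$. Let $\mathcal D$ be the open set on which every bond carries a trapped solution or the zero solution. On bonds with $g_e\le0$ this is no restriction. On a repulsive bond it holds, for instance, whenever $|\phi_e|$ has a strict local maximum in the interior.

On a lead we have $\phi'(0)=ik\phi(0)-2ika_l$. The matching conditions thus become $4B$ real affine equations for the boundary values on the bonds. We write them as $\mathbf F(y)=0$, with all derivatives divided by $k$.

On a closed graph we remove the global phase as follows. We choose a vertex at which the state under study does not vanish, inserting a vertex of valency two if necessary, and restrict $\mathcal D$ to data with $\phi\neq0$ there. At this vertex we replace the imaginary part of the derivative condition by $\mathrm{Im}\,\phi=0$. The omitted equation follows from the others by conservation of the current.

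Let $\mathbf F_n$ be obtained from $\mathbf F$ by using $(\phi^{[n]},\phi'^{[n]})$ at both ends of each bond. The system $\mathbf F_n=0$ is an explicit system for the actions and initial angles, and $y$ merely labels these. On a compact set $K\subset\mathcal D$ we have $|\zeta_e|\le R_0$ for some $R_0<1$, and \eqref{eq:main} gives
\begin{equation}
\sup_K|\mathbf F-\mathbf F_n|\le\epsilon_n:=C'\,r_K\,(1+k\ell_{\max})\,(R_0/R)^{n+1}.
\label{eq:residual}
\end{equation}
Here $r_K$ is the largest $r_0$ on $K$. The constant $C'$ depends only on $C$, the combinatorial graph and an upper bound for the $|\lambda_v|/k$.

For $n\ge n_0(\nu,R_0,R)$ the map $\mathbf F_n$ is continuous on $K$, for three reasons. First, $1+\partial_\chi u^{[n]}>0$, so $\chi_n$ is unique. Second, the functions \eqref{eq:list} are continuous in the actions for real $\zeta$ and are uniformly bounded, so their Taylor coefficients are continuous by Vitali's theorem. Third, different angles that label the same $y$ give the same approximation. For $I_r>0$ the only ambiguity is a common shift of $\theta_0$ and $\varpi_0$ by $\pi$. For $I_r=0$ we have $u=\psi=0$, and only $\varpi_0+s\theta_0$ enters.

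For such $n$ we obtain the following.
\begin{itemize}
\item[i.] Every stationary state in $K$ solves the truncated system up to $\epsilon_n$. Every solution of the truncated system in $K$ solves the exact system up to $\epsilon_n$.
\item[ii.] Let $K$ be the closure of an open set. If $|\mathbf F_n|>\epsilon_n$ on its boundary and $\mathbf F_n$ has nonzero Brouwer degree there, then $K$ contains an exact stationary state.
\item[iii.] Let $y_*$ be a stationary state in the interior of $K$ with invertible Jacobian $\mathbf F'(y_*)$. For all large $n$ the truncated system has a solution within the distance $2\|\mathbf F'(y_*)^{-1}\|\,\epsilon_n$ of $y_*$.
\end{itemize}
Statement i.\ is \eqref{eq:residual}. For ii., the linear homotopy from $\mathbf F_n$ to $\mathbf F$ has no zero on the boundary. For iii., consider the sphere of the stated radius about $y_*$. On it the linear map $\mathbf F'(y_*)(y-y_*)$ has modulus at least $2\epsilon_n$ and differs from $\mathbf F_n$ by at most $\epsilon_n+o(\epsilon_n)$. Hence $\mathbf F_n$ has degree $\pm1$ on the ball.

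\subsection{The asymptotic regimes}

By homogeneity and continuity of $g_c$, the parameter $|q|$ is comparable to $|g|r_0^{2\nu}/k^2$, uniformly in the actions. In the locally weak regimes R1--R3 of \cite{GW1} we therefore have $q\to0$. Equation~\eqref{eq:main} proves that order $n$ has the relative error $O(|q|^{n+1}(1+k\ell))$ there, for every $\nu$. It also opens a regime in which the nonlinearity is not even locally weak.
\begin{itemize}
\item[R4] The \emph{short wavelength regime at finite nonlinearity}: $k\ell\to\infty$ with $q$ in a fixed compact subset of $(-\infty,1)$. The relative error of the resummed transfer operator tends to zero if $n\ge c\ln(k\ell)$ with $c>1/\ln(R/R_0)$.
\end{itemize}
For the series without resummation the required order can be determined sharply. Fix $0<q<1$ and the ratio of the actions. By \eqref{eq:bj} and \eqref{eq:explicit}, the phase error $\ell(\kappa_r^{[n]}-\kappa_r)$ lies between $2k\ell\,b_{n+1}q^{n+1}$ and $2k\ell\,q^{n+1}$. The $b_j$ are moments of a measure whose support reaches $t=1$, so $b_j^{1/j}\to1$. The threshold for a small phase error is thus $n\sim\ln(k\ell)/\ln(1/q)$.

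\section{Conclusion}

We have shown that canonical perturbation theory for the stationary NLSE converges up to the dark soliton and no further, for every power of the nonlinearity and every current. The dark soliton of the repulsive equation also limits the series in the attractive case. This limit is removed by resummation, because the only singularities lie on $[g_c,\infty)$. The resummed transfer operator approximates every trapped solution at a geometric rate. On any finite graph it approximates every nondegenerate stationary state built from such solutions.

The results have three limitations. We have assumed a positive chemical potential, and we have not treated local solutions on repulsive bonds that are not trapped. For $\nu\neq1$ we have proved convergence of the wave function in the form \eqref{eq:kepler} and harmonic by harmonic, but not at fixed angle variables. Finally, we make no claim about the series for the intermediate variables $(J_r,\beta_r)$ of \cite{GW1}, which are singular at $I_r=0$ and are not needed here.

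\appendix

\section{Proof of the Sector Estimate}
\label{app:nodes}

We quantize the radial motion, locate the nodes of the eigenfunctions at complex coupling, and return to the classical limit. Steps 1--3 adapt the argument of Loeffel and Martin \cite{LM} to real powers and arbitrary angular momentum.

Let $\beta=-g/(\nu+1)=|\beta|e^{i\vartheta}$ with $|\vartheta|<\pi$. For fixed $L\ge0$ consider
\begin{equation}
f''=Wf,\qquad W=\frac L{r^2}+r^2+\beta r^{2\nu+2}-\varepsilon ,
\label{eq:radial}
\end{equation}
on the Riemann surface of $\log r$. We use two standard facts \cite{Olver}.
\begin{itemize}
\item[i.] There is a regular solution $f=r^{l+1/2}(1+o(1))$ at $r\to0$, where $l=\sqrt{L+1/4}$. It is entire in $(\beta,\varepsilon)$.
\item[ii.] In the sector $|\vartheta+(2\nu+4)\arg r|<\pi$ there is a decaying solution $f_\infty=W^{-1/4}e^{-\int\sqrt W}(1+o(1))$ at $r\to\infty$. It is unique up to a factor and can be chosen locally holomorphic in $(\beta,\varepsilon)$.
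\end{itemize}
Both asymptotic forms may be differentiated. They are uniform on closed subsectors and locally uniform in the parameters.

Let $Z$ be the set of $(\beta,\varepsilon)$ at which the Wronskian of $f$ and $f_\infty$ vanishes. We study the zeros of $f$ in the sector
\begin{equation}
S_\vartheta=\{\tau_-\le\arg r\le\tau_+\},\qquad\tau_\pm=\frac{\pm\pi-\vartheta}{4\nu+8},
\end{equation}
which lies strictly inside the sector of decay.

\subsection{Rays without nodes}

Let $(\beta,\varepsilon)\in Z$. By conjugation we may assume $\vartheta\ge0$. On a ray $r=te^{i\tau}$ in $S_\vartheta$ the flux $j=\mathrm{Im}(f^*\,df/dt)$ vanishes at $t=0$ and $t=\infty$. It obeys
\begin{equation}
\frac{dj}{dt}=\Big[t^2\sin4\tau+|\beta|\,t^{2\nu+2}\sin\big(\vartheta+(2\nu+4)\tau\big)-\mathrm{Im}\big(\varepsilon e^{2i\tau}\big)\Big]|f|^2 .
\end{equation}
For $0\le\tau\le\tau_+$ both sines are non-negative, and they vanish together only if $\vartheta=\tau=0$. Apart from that case the bracket is strictly increasing. As $dj/dt$ has integral zero, the bracket changes sign exactly once. Hence $j<0$ for all $t>0$, so $f$ has no zero on the ray. Moreover $\mathrm{Im}(\varepsilon e^{2i\tau})>0$.

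For $\tau_-\le\tau\le-\vartheta/(2\nu+4)$ both sines are non-positive, and the same argument applies with all signs reversed. For $\vartheta>0$ we conclude that every zero $r$ in $S_\vartheta$, and the eigenvalue, satisfy
\begin{equation}
-\frac\vartheta{2\nu+4}<\arg r<0,\qquad0<\arg\varepsilon<\frac\vartheta{\nu+2}.
\label{eq:nodes}
\end{equation}
For $\vartheta=0$ all zeros in $S_0$ and the eigenvalue are real and positive. In particular, the Wronskian does not vanish identically in $\varepsilon$ for any $\beta$.

\subsection{The number of nodes}

Let $N(\beta,\varepsilon)$ be the number of zeros of $f$ in $S_\vartheta$. There are none on the boundary rays. By i.\ and ii.\ there are none near $0$ or $\infty$, locally uniformly on $Z$. The argument principle shows that $N$ is finite and locally constant on $Z$.

Next, $N\to\infty$ if $|\varepsilon|\to\infty$ on $Z$ while $\beta$ stays in a compact subset of $|\vartheta|<\pi$. To see this, put $\xi=\sqrt\varepsilon\,r$. Equation~\eqref{eq:radial} becomes
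\begin{equation}
-\partial_\xi^2f+\Big(\frac L{\xi^2}+\frac{\xi^2}{\varepsilon^2}+\frac{\beta\xi^{2\nu+2}}{\varepsilon^{\nu+2}}\Big)f=f .
\end{equation}
After normalization, $f$ converges locally uniformly in $\mathrm{Re}\,\xi>0$ to $\sqrt\xi\,J_l(\xi)$. This Bessel function has infinitely many positive zeros. By Hurwitz's theorem $f$ has arbitrarily many zeros whose arguments are arbitrarily close to $-\frac12\arg\varepsilon$. By \eqref{eq:nodes} this direction lies in $S_\vartheta$, at an angle of at least $(\pi-|\vartheta|)/(4\nu+8)$ from the boundary. The claim follows.

\subsection{Holomorphy of levels and nodes}

The set $Z_n\subset Z$ on which $N=n$ is open and closed in $Z$. On it $\varepsilon$ is bounded when $\beta$ ranges over a compact set. By Rouch\'e's theorem, the number of points of $Z_n$ above $\beta$, counted with their multiplicity as zeros of the Wronskian, is finite and locally constant. It is therefore constant on $|\vartheta|<\pi$.

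For $\beta>0$ Sturm's oscillation theorem gives exactly one such point. It is a simple zero, because the derivative of the Wronskian in $\varepsilon$ is a nonzero multiple of $\int_0^\infty f^2dr$. So $Z_n$ is the graph of a holomorphic function $\varepsilon_n(\beta)$.

The $n$ zeros of the eigenfunction are simple and cannot leave $S_\vartheta$ or escape to $0$ or $\infty$. Since the domain $|\vartheta|<\pi$ is simply connected, each of them is a single-valued holomorphic function of $\beta$. All of these functions obey \eqref{eq:nodes}.

\subsection{The classical limit}

Let $I_r>0$ and put $\hbar=I_r/n$. The rescaling $r\to\sqrt\hbar\,r$ turns
\begin{equation}
-\hbar^2f''+U(r^2)f=2H_nf
\end{equation}
into \eqref{eq:radial}, with $L=p^2/\hbar^2$ and with $\beta$ replaced by $\hbar^\nu\beta$. It changes no complex arguments. Take the level with $n$ nodes, and let $\rho_{n,-}$ and $\rho_{n,+}$ be the squares of the nodes that are smallest and largest for $\beta>0$. Then $H_n$ and $\rho_{n,\pm}$ are holomorphic for $|\vartheta|<\pi$ and obey \eqref{eq:sector}.

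For $\beta>0$ the potential is a convex well. By Weyl's law \cite{RS}, the number of levels below $2H$ is $I_r(H)/\hbar+o(1/\hbar)$. Hence $H_n\to H$ as $n\to\infty$.

There are no nodes in the classically forbidden regions, since $ff'$ increases there and vanishes at $0$ and $\infty$. By Sturm comparison, every fixed interval inside the allowed region contains a node once $\hbar$ is small. Hence $\rho_{n,\pm}\to\rho_\pm$ for $\beta>0$.

All three sequences take their values in the right half plane and therefore form normal families. By Vitali's theorem they converge locally uniformly on $|\vartheta|<\pi$. The limits obey \eqref{eq:sector}, and by Hurwitz's theorem they have no zeros unless they vanish identically. The case $I_r=0$ follows by the same argument in the further limit $I_r\downarrow0$.

We have now continued $H$ and $\rho_\pm$ from $g<0$ to $\mathbb C\setminus[0,\infty)$. By Section~\ref{sec:graphs} they are real analytic on $(-\infty,g_c)$. The identity theorem joins the two continuations to a holomorphic function on $\mathcal C$. This proves the estimate of Section~\ref{sec:continuation}.

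\section{The Cubic NLSE}
\label{app:cubic}

\subsection{The critical coupling}

For $\nu=1$ and $g=g_c$ we have $P=\frac g2(\rho-\rho_-)(\rho_+-\rho)^2$. Comparison with \eqref{eq:P} gives $g(\rho_-+2\rho_+)=2$ and $2p^2=g\rho_-\rho_+^2$. Put $\rho_-=\rho_+\cos^2\tau$ with $0\le\tau\le\pi/2$. The substitution $\rho=\rho_-+t^2$ makes \eqref{eq:action} elementary. The boundary of the domain of convergence is the curve
\begin{equation}
\frac{g_cI_r}{k^3}=\frac2\pi\,\frac{\sin\tau-\tau\cos\tau-\frac13\sin^3\tau}{(2+\cos^2\tau)^{3/2}},\qquad
\frac{g_c|I_\eta|}{k^3}=\frac{2\cos\tau}{(2+\cos^2\tau)^{3/2}} .
\end{equation}
Its end points are $g_cI_r=\sqrt2\,k^3/(3\pi)$ for real waves and $g_c|I_\eta|=2k^3/3^{3/2}$ for plane waves.

\subsection{The wave function at fixed angles}

For $\nu=1$ the function $Q=1-\frac g2(\rho_++\rho_-+\rho)$ is linear in $\rho$. Thus
\begin{equation}
Q(\rho(\chi))=Q(\rho_+)\,(1-m\sin^2\chi),\qquad m=1-\frac{Q(\rho_-)}{Q(\rho_+)} .
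\end{equation}
By Section~\ref{sec:continuation} the arguments of $Q(\rho_+)$ and $Q(\rho_-)$ differ by less than $\pi$. Hence $m\notin[1,\infty)$ for all $g\in\mathcal C$.

The elliptic nome $\mathfrak n(m)$ is holomorphic on $\mathbb C\setminus[1,\infty)$, and $|\mathfrak n|<1$ there. Kepler's equation is solved by the Jacobi amplitude, whose Fourier series is \cite{NIST}
\begin{equation}
\chi=\mathrm{am}\Big(\frac{2K(m)}\pi\theta\,\Big|\,m\Big)=\theta+2\sum_{j\ge1}\frac{\mathfrak n^j\sin2j\theta}{j\,(1+\mathfrak n^{2j})} .
\end{equation}
So $\rho$, as a function of real $\theta$ and of $g\in\mathcal C$, is continuous and is holomorphic in $g$. The same is then true of the solution of the \emph{linear} problem
\begin{equation}
\omega^2\partial_\theta^2\hat\phi=(g\rho-1)\hat\phi,\qquad\hat\phi(0)=r_+,\qquad\omega\,\partial_\theta\hat\phi(0)=ip/r_+ .
\end{equation}
For real $g$ we have $\phi=e^{i\varpi}e^{-i\Omega\theta/\omega}\hat\phi(\theta)$, which is periodic in $\theta$. This formula continues $\phi$ to $\mathcal C$, with locally uniform bounds for $0\le\theta\le2\pi$. At $\theta=0$ it equals $e^{i\varpi}r_+$, which is singular at $g_c$. This proves statement iii.\ of Section~\ref{sec:wave}.

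\end{document}
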